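# A short proof of the asymptotics of joint string complexity for Markov sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquet, Milioris and Szpankowski studied the expected number of distinct words common to two independent Markov strings of length $n$. Their central theorem gives the order $n^\kappa/\sqrt{\log n}$, with an explicit and possibly oscillating coefficient, for a related count of common prefixes. We give a short self-contained proof by writing the count as a renewal sum for a planar random walk. Positivity replaces their analysis of infinitely many saddle points by one local computation. We also show that the formula holds for the number of common words itself, which was previously known only for sufficiently close sources. The other regimes, including identical sources, follow from the same argument.

## 1. Introduction

### 1.1 Setting

Let $X$ and $Y$ be independent stationary irreducible Markov chains on finite alphabets, with transition matrices $P$ and $Q$. Zero entries and periodicity are allowed. We exclude only a chain that is a deterministic cycle.

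Let $p(w)$ and $q(w)$ be the stationary probabilities of a word $w$, and let $\mathcal W$ be the set of nonempty words with $p(w)q(w)>0$. For a path $\ell$, let $P(\ell)$ and $Q(\ell)$ be the products of the transition probabilities along it. Put $f(x)=1-e^{-x}$ and

$$
\begin{aligned}
J_{n,m}&=\sum_{w\in\mathcal W}\Pr(w\text{ occurs in }X_1\dots X_n)\,\Pr(w\text{ occurs in }Y_1\dots Y_m),\\
C_{n,m}&=\sum_{w\in\mathcal W}\bigl(1-(1-p(w))^n\bigr)\bigl(1-(1-q(w))^m\bigr),\\
\Pi_{n,m}&=\sum_{w\in\mathcal W}f(np(w))\,f(mq(w)).
\end{aligned}
$$

Here $J$ is the *joint string complexity* and $C$ is the *joint prefix complexity*. A single subscript means $m=n$.

Let $G$ be the directed graph on the common letters with an edge $x\to y$ when $P_{xy}Q_{xy}>0$. Let $M(s,t)$ be the matrix with entries $P_{xy}^sQ_{xy}^t$ on these edges and $0$ elsewhere. For real $s,t$, let $\lambda(s,t)$ be its spectral radius.

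We write $A\ll B$ for $A=O(B)$. The letter $\delta$ denotes a small positive constant that may change from line to line.

### 1.2 Previous work

Jacquet [1] found the order $n^\kappa/\sqrt{\log n}$ for memoryless sources; see also [3]. Markov sources were treated by Jacquet and Szpankowski [2] and, most completely, by Jacquet, Milioris and Szpankowski [4]. References to [4] are to its arXiv version, whose variables are $(-s,-t)$.

That paper shows that $J_n=C_n+O(n^\epsilon)$ for some $\epsilon\in[\frac12,1)$ and then determines $C_n$. Its central result is Theorem 8, with constants in Theorem 9. As the authors note, the error $n^\epsilon$ need not be smaller than the main term unless the sources are close.

The proof in [4] uses autocorrelation polynomials, functional equations, double depoissonization and a corrected double Mellin transform. It then moves contours across the poles of all eigenvalue branches and estimates infinitely many exact and approximate saddle points. I know of no simpler earlier proof.

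### 1.3 Loops and cores

Call $(a,b)$ a *simple point* if $\lambda(a,b)=1$ and $1$ is an algebraically simple eigenvalue of $M(a,b)$. When $G$ is strongly connected, every point of the curve $\lambda=1$ is simple. The proof in [4] relies on a stronger property, a spectral gap (its Lemma 9). Section 6 shows that simplicity cannot be dropped.

At a simple point, exactly one strongly connected component of $G$ has spectral radius $1$. Fix a letter $o$ in it. A *loop* is a path in $G$ from $o$ to its first return to $o$. A *core* is a word of $\mathcal W$ containing $o$ exactly once. Define

$$
F(s,t)=\sum_{\text{loops }\ell}P(\ell)^sQ(\ell)^t,\qquad
H(s,t)=\sum_{\text{cores }c}p(c)^sq(c)^t,\qquad
B(s,t)=\sum_{w\in\mathcal W,\ o\notin w}p(w)^sq(w)^t.
$$

These sums are explicit. Separate the letter $o$ by writing

$$
M=\begin{pmatrix}M_{oo}&\mathbf x\\ \mathbf y&M'\end{pmatrix},\qquad (p(x)^sq(x)^t)_x=(\pi_o,\pi').
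$$

By Perron–Frobenius, $M'$ has spectral radius less than $1$ at $(a,b)$, hence also nearby. So the three sums converge absolutely for $(\Re s,\Re t)$ near $(a,b)$. With $N=(I-M')^{-1}$,

$$
F=M_{oo}+\mathbf xN\mathbf y,\qquad H=(\pi_o+\pi'N\mathbf y)(1+\mathbf xN\mathbf 1),\qquad B=\pi'N\mathbf 1. \tag{1}
$$

We have $\det(I-M)=(1-F)\det(I-M')$, and near $(a,b)$ the only eigenvalue of $M$ close to $1$ is $\lambda$. Hence **the curves $F=1$ and $\lambda=1$ coincide near $(a,b)$**.

In particular, $P(\ell)^aQ(\ell)^b$ is a probability distribution on loops. For a random loop $\ell$ with this law, put

$$
U=-\log P(\ell),\qquad V=-\log Q(\ell),\qquad \mu=\mathbb EU,\qquad \sigma^2=\mathbb E(U-V)^2.
$$

Then $\mathbb Ee^{-xU-yV}=F(a+x,b+y)$. So $(U,V)$ has an exponential moment, and $\mu$ and $\sigma^2$ are obtained by differentiating (1).

### 1.4 Results

**Theorem 1 (main theorem).** Suppose that $s+t$ attains its minimum $\kappa$ on the curve $\lambda=1$ at a simple point $(a,b)\in(0,1)^2$, and that $U\not\equiv V$. Then

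$$
\Lambda=\{(\xi,\eta)\in\mathbb R^2:\ \xi U+\eta V\in2\pi\mathbb Z\text{ for every loop}\}
$$

is a discrete group, and both $J_n$ and $C_n$ equal

$$
\frac{n^\kappa}{\sqrt{2\pi\mu\sigma^2\log n}}\,\bigl(\Phi(\log n)+o(1)\bigr), \tag{2}
$$

where

$$
\Phi(L)=\sum_{(\xi,\eta)\in\Lambda}\Gamma(-a-i\xi)\,\Gamma(-b-i\eta)\,H(a+i\xi,b+i\eta)\,e^{i(\xi+\eta)L}.
$$

The series converges absolutely, and $\Phi$ lies between two positive constants. It is constant if $\Lambda$ has rank $0$, periodic if the rank is $1$, and a double Fourier series $\sum c_{jk}e^{i(j\omega_1+k\omega_2)L}$ if the rank is $2$.

These are the non-periodic, mono-periodic and double periodic cases of [4, Theorem 8]. The condition $U\not\equiv V$ is its non-conjugacy condition: if $U\equiv V$, then $F$ depends only on $s+t$ and the minimizer is not unique. The additive constant $\beta_2$ under the square root in [4] is absorbed by the remainder. The oscillations are typically small because the coefficients are $O(e^{-\pi(|\xi|+|\eta|)/2})$.

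**Theorem 2 (comparison).** Let $a,b\in[0,1)$ satisfy $a+b>0$ and $\lambda(a,b)\le1$. Then $J_{n,m}$, $C_{n,m}$ and $\Pi_{n,m}$ differ by $O\bigl((n^am^b)^{1-\delta}\bigr)$, uniformly in $n,m\ge1$.

By Cauchy–Schwarz, $M(\frac12,\frac12)$ is substochastic. So $a=b=\frac12$ is always allowed, and this choice gives [4, Theorem 1].

**What is new.** The first contribution is the proof of Theorem 1, which is complete at the end of Section 4. The second is the error term in Theorem 2, which is smaller than the main term by a power of $n$ however different the sources are. Section 5 derives the remaining regimes of [4]. Section 6 identifies details of the statements in [4] that need correction.

**Credit.** Janson [5] used a change of measure and renewal theory for tries over one memoryless source, and suggested extending the method to Markov sources. The recursion in Lemma 3 is due to Hirata, Saussol and Vaienti [6]. Lemma 4 is a version of the planar renewal theorem of Ney and Spitzer, Doney, and Stam [7–9]; see [10] for a Fourier treatment. We prove it in full, for all arithmetic types at once. Positive test functions with compactly supported Fourier transform are a classical device [11, Chapter 10].

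## 2. Proof of Theorem 2

Both chains are irreducible and have no cycle of probability $1$. So there is $\rho<1$ such that, for either chain and from any starting letter, each of the following has probability $O(\rho^j)$:

- following a prescribed path of $j$ steps;
- avoiding a prescribed letter for $j$ steps.

The sum $D_k(s,t)=\sum_{w\in\mathcal W,\,|w|=k}p(w)^sq(w)^t$ is within constant factors of the sum of the entries of $M(s,t)^{k-1}$. Therefore

$$
D_k(s,t)^{1/k}\to\lambda(s,t). \tag{3}
$$

**Lemma 3.** Let $w\in\mathcal W$ have length $k$ and least period $j\le k$, and put $p=p(w)$. The three numbers

$$
\Pr(w\text{ occurs in }X_1\dots X_n),\qquad 1-(1-p)^n,\qquad f(np)
$$

are at most $\min(1,np)$ and differ by $O(k\rho^j)$, uniformly in $n$ and $w$.

*Proof.* The upper bound is clear. Also $0\le e^{-np}-(1-p)^n\le np^2e^{-(n-1)p}\ll p\ll\rho^k$, so it remains to compare the first two numbers.

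Let $E_i$ be the event that $w$ starts at position $i\ge0$. Let $N_n$ be the event that none of $E_1,\dots,E_n$ occurs. Put $u_n=\Pr(N_n)$ and $v_n=\Pr(N_n\mid E_0)$. The first number is within $kp$ of $1-u_n$. By stationarity,

$$
u_{n+1}=u_n-pv_n=(1-p)u_n+p(u_n-v_n).
$$

Induction from $u_0=1$ gives $|u_n-(1-p)^n|\le\sup_r|u_r-v_r|$.

For $i\ge1$, the event $E_i$ has probability $O(\rho^j)$ under both $\Pr$ and $\Pr(\cdot\mid E_0)$. Indeed, given $E_0$, it is impossible if $i<j$, and otherwise it prescribes at least $j$ consecutive new letters.

Let $T$ be the first time $\ge k$ at which $X$ visits a fixed letter. By the strong Markov property, the event that none of $E_T,\dots,E_{T+n-1}$ occurs has the same probability under both measures. This event can differ from $N_n$ only if $T>2k$, or if some $E_i$ with $i\in[1,2k]\cup[n+1,n+2k]$ occurs. Hence $|u_n-v_n|\ll k\rho^j$. ∎

To prove Theorem 2, put $\nu=1-\max(a,b)>0$ and $(s,t)=(1-\delta)(a,b)$. By continuity, we can choose $\delta$ so that $\rho^\nu\lambda(s,t)<1$.

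We use $\min(1,x)\le x^s$ and $\min(1,x,\varepsilon)\le\varepsilon^\nu x^s$, and the same inequalities with $t$. By Lemma 3 for both sources, the contributions of $w$ to the three sums differ by

$$
O\bigl(k\rho^{\nu j}\,(np(w))^s\,(mq(w))^t\bigr).
$$

A word of length $k$ and period $j$ is determined by its first $j$ letters. The remaining letters multiply $p^sq^t$ by $O(\rho^{(s+t)(k-j)})$. By (3), the total difference is therefore

$$
\ll n^sm^t\sum_{j\ge1}\rho^{\nu j}D_j(s,t)\sum_{k\ge j}k\rho^{(s+t)(k-j)}
\ll n^sm^t\sum_{j\ge1}j\rho^{\nu j}D_j(s,t)\ll n^sm^t. \qquad ∎
$$

## 3. A renewal lemma

We use the convention $\hat g(\theta)=\int e^{-i\theta\cdot x}g(x)\,dx$.

**Lemma 4.** Let $Z=(U,W)$ be a random vector with an exponential moment. Assume $U\ge\delta$, $\mathbb EU=\mu$, $\mathbb EW=0$ and $\mathbb EW^2=\sigma^2>0$. Let $S_j$ be the sum of $j$ independent copies of $Z$, and put

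$$
\mathcal Rg(L)=\sum_{j\ge0}\mathbb E\,g\bigl((L,0)-S_j\bigr).
$$

Then the group $\Lambda_Z=\{\theta:\theta\cdot Z\in2\pi\mathbb Z\text{ a.s.}\}$ is discrete. For every Schwartz function $g$ on $\mathbb R^2$, as $L\to\infty$,

$$
\sqrt{2\pi\mu\sigma^2L}\;\mathcal Rg(L)=\sum_{(v,u)\in\Lambda_Z}\hat g(v,u)e^{ivL}+o(1). \tag{4}
$$

*Proof.* Put $\varphi(z,u)=\mathbb Ee^{-zU-iuW}$. For real $v,u$, we have $\varphi(iv,u)=1$ exactly when $(v,u)\in\Lambda_Z$.

Suppose first that $\hat g\in C_c^2$. Then $g(x)\ll(1+|x|)^{-2}$, and $\mathcal Rg(L)$ converges absolutely because the first coordinate $S_j^{(1)}$ is at least $\delta j$. Insert the factor $\exp(-\varepsilon S_j^{(1)})$ in each expectation, apply Fourier inversion, and sum the geometric series:

$$
\mathcal Rg(L)=\lim_{\varepsilon\downarrow0}\frac1{4\pi^2}\iint\frac{\hat g(v,u)\,e^{ivL}}{1-\varphi(\varepsilon+iv,u)}\,dv\,du. \tag{5}
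$$

**Step 1: frequencies near the origin.** Near $0\in\mathbb C^2$, the function $\varphi$ is analytic and

$$
1-\varphi(z,u)=\mu z+\tfrac12\sigma^2u^2+O(|z|^2+|zu|+|u|^3).
$$

Put $\alpha=\sigma^2/\mu$. The implicit function theorem gives analytic functions $\zeta$ and $A$ with

$$
\frac1{1-\varphi(z,u)}=\frac{A(z,u)}{z+\zeta(u)},\qquad \zeta(u)=\tfrac12\alpha u^2+O(u^3),\qquad A(0,0)=\frac1\mu.
$$

Fix a small open disc $\mathcal B$ about $0$ in the real $(v,u)$-plane, so that on its closure this holds for $z$ near $iv$, and $\Re\zeta(u)\ge\alpha u^2/4$. Then $\Lambda_Z\cap\mathcal B=\{0\}$, so $\Lambda_Z$ is discrete.

Let $\hat g\in C_c^2(\mathcal B)$ and put

$$
\psi(y,u)=\frac1{2\pi}\int\hat g(v,u)A(iv,u)e^{ivy}\,dv.
$$

Two integrations by parts give $\psi(y,u)\ll(1+|y|)^{-2}$. This bound holds uniformly when $A(iv,u)$ is replaced by $A(\varepsilon+iv,u)$ with $\varepsilon$ small. So we may substitute $1/(z+\zeta)=\int_0^\infty e^{-x(z+\zeta)}dx$ in (5) and let $\varepsilon\downarrow0$. With $y=L-x$, this gives

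$$
\mathcal Rg(L)=\frac1{2\pi}\int_{-\infty}^L\left(\int e^{-(L-y)\zeta(u)}\psi(y,u)\,du\right)dy. \tag{6}
$$

Since $L\le(1+L-y)(1+|y|)$, the inner integral is

$$
\ll(1+L-y)^{-1/2}(1+|y|)^{-2}\le L^{-1/2}(1+|y|)^{-3/2}.
$$

For fixed $y$, rescaling $u$ by $\sqrt L$ shows that $\sqrt L$ times the inner integral tends to $\sqrt{2\pi/\alpha}\,\psi(y,0)$. Also $\int\psi(y,0)\,dy=\hat g(0)/\mu$. Dominated convergence now gives (4) for this $g$.

**Step 2: bounded frequencies.** Let $\hat g\in C_c^\infty$. By a finite partition of unity, it suffices to treat two cases.

- The support of $\hat g$ misses $\Lambda_Z$. Put $\varepsilon=0$ in (5) and integrate by parts twice in $v$ to get $\mathcal Rg(L)\ll L^{-2}$.
- The support lies in $\theta_0+\mathcal B$, where $\theta_0=(v_0,u_0)\in\Lambda_Z$. Write $g(x)=e^{i\theta_0\cdot x}g_0(x)$. Since $e^{i\theta_0\cdot S_j}=1$, we have $\mathcal Rg(L)=e^{iv_0L}\mathcal Rg_0(L)$, and Step 1 applies to $g_0$.

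**Step 3: positivity controls all remaining frequencies.** Put $\omega(x)=(1+|x|)^{-5}$. Its second moments are finite, so $\hat\omega\in C^2$. Take a nonzero Schwartz function $k\ge0$ with $\hat k$ supported in $\mathcal B$, such as the square of a real Schwartz function whose transform is supported in $\frac12\mathcal B$.

Let $K=k*\omega$. Then $\hat K\in C_c^2(\mathcal B)$, and $K\gg\omega$ because $\omega(x-y)\ge\omega(x)\omega(y)$. The operator $\mathcal R$ is positive. So, with $\|g\|=\sup|g|/\omega$, Step 1 applied to $K$ gives

$$
|\mathcal Rg(L)|\ll\|g\|\,\mathcal RK(L)\ll\|g\|\,L^{-1/2} \tag{7}
$$

uniformly in $g$ and $L\ge1$.

Thus $\sqrt L\,\mathcal Rg(L)$ is continuous in $g$ for the Schwartz topology, uniformly in $L$. So is the sum in (4), because $\Lambda_Z$ is a discrete group. Functions with $\hat g\in C_c^\infty$ are dense in the Schwartz space, so Step 2 gives (4) in general. ∎

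## 4. Proof of Theorem 1

By Theorem 2, it suffices to treat $\Pi_n$. Put $L=\log n$.

**The renewal sum.** Words avoiding $o$ contribute at most $n^{s+t}B(s,t)$, where $(s,t)=(1-\delta)(a,b)$. Every other word $w\in\mathcal W$ arises uniquely by inserting a sequence of loops $\ell_1,\dots,\ell_j$, $j\ge0$, at the letter $o$ of a core $c$. Then $p(w)=p(c)\prod P(\ell_i)$, and likewise for $q$. Define

$$
g(x,y)=e^{-ax-by}\sum_{\text{cores }c}f(e^xp(c))\,f(e^yq(c)).
$$

With independent copies $(U_i,V_i)$ of $(U,V)$, we obtain

$$
n^{-\kappa}\Pi_n=\sum_{j\ge0}\mathbb E\,g\Bigl(L-\sum_{i\le j}U_i,\ L-\sum_{i\le j}V_i\Bigr)+O(n^{-\delta}). \tag{8}
$$

Indeed, the exponential factor in $g$ cancels the probability $\prod P(\ell_i)^aQ(\ell_i)^b$ of the loops and leaves $n^{-\kappa}$.

**The test function.** The function $f(e^x)$ and each of its derivatives is $O(\min(1,e^x))$, hence $O(e^{sx})$ for $0\le s\le1$. So every derivative of $g$ is $O\bigl(e^{(s-a)x+(t-b)y}H(s,t)\bigr)$. Taking $s=a\pm\delta$ and $t=b\pm\delta$ gives the bound $O(e^{-\delta(|x|+|y|)})$. Thus $g$ is a Schwartz function.

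For $0<\Re s<1$, integration by parts gives

$$
\int_0^\infty f(x)x^{-s-1}dx=-\Gamma(-s). \tag{9}
$$

Hence $\hat g(\xi,\eta)=\Gamma(-a-i\xi)\Gamma(-b-i\eta)H(a+i\xi,b+i\eta)$.

**The drift.** The point $(a,b)$ locally minimizes $s+t$ on the curve $F=1$. By Lagrange's rule, $\partial_sF=\partial_tF$ there, that is, $\mathbb EU=\mathbb EV$. So $W=V-U$ has mean $0$ and variance $\sigma^2>0$. Also $U\ge\delta$, since every loop contains one of the finitely many simple cycles.

**Conclusion.** Apply Lemma 4 to $(U,W)$ and the function $g(x,x+y)$. Its renewal sum is the sum in (8), and its Fourier transform is $\hat g(v-u,u)$. The substitution $(\xi,\eta)=(v-u,u)$ takes $\Lambda_Z$ onto $\Lambda$ and turns (4) into (2).

Finally, let $\Lambda^\perp=\{x:\theta\cdot x\in2\pi\mathbb Z\text{ for all }\theta\in\Lambda\}$. By Poisson summation, $\Phi(L)$ is the integral of $g$ over the coset $(L,L)+\Lambda^\perp$, for a suitable Haar measure. Since $g>0$, this integral is a positive continuous function on the compact group $\mathbb R^2/\Lambda^\perp$. So $\Phi$ lies between two positive constants. ∎

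## 5. The other regimes

The next theorem covers Theorems 2, 3, 6 and 7 of [4]. In particular, growth is linear exactly when the sources are identical.

**Theorem 5.**

**(a)** If $P\ne Q$, then $J_n\ll n^{1-\delta}$. If $G$ is acyclic, then $J_n\to|\mathcal W|=\mathbf 1^{\mathsf T}(I-M(0,0))^{-1}\mathbf 1$.

**(b)** Assume one of the following.

- *Conjugate case.* The point $(\kappa/2,\kappa/2)$ is simple, $0<\kappa\le1$, and $U\equiv V$. Put $\gamma(z)=\sum_c\Gamma(-z)\bigl((p(c)+q(c))^z-p(c)^z-q(c)^z\bigr)$, summed over cores, with each term read as a limit at $z=1$.
- *Boundary case.* The point $(\kappa,0)$ is simple, $0<\kappa<1$, and the curve $\lambda=1$ contains a point with $t<0$ and $s+t<\kappa$. Put $\gamma(z)=-\Gamma(-z)H(z,0)$.

Let $\Lambda_1=\{v:vU\in2\pi\mathbb Z\text{ for every loop}\}$. Then both $J_n$ and $C_n$ equal

$$
\frac{n^\kappa}{\mu}\Bigl(\sum_{v\in\Lambda_1}\gamma(\kappa+iv)\,n^{iv}+o(1)\Bigr).
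$$

If $\Lambda_1\neq\{0\}$, the sum is periodic in $\log n$ and the $o(1)$ is $O(n^{-\delta})$.

**(c)** If $P=Q$, the conjugate case applies with $\kappa=1$. The term $v=0$ contributes $(2n\log2)/h$, where $h$ is the entropy rate.

*Proof.* (a) Suppose the substochastic matrix $M(\frac12,\frac12)$ has spectral radius $1$. Then it has a closed class of rows with sum $1$. By the equality case of Cauchy–Schwarz, these are rows of both $P$ and $Q$, and irreducibility gives $P=Q$.

So if $P\ne Q$, then $\lambda(s,s)<1$ for some $s\in(0,\frac12)$, and $J_n\le n^{2s}\sum_kD_k(s,s)\ll n^{2s}$. If $G$ is acyclic, then $\mathcal W$ is finite and each of its words almost surely occurs eventually.

(b) In the conjugate case, (8) is a one-dimensional renewal sum with step $U$ and test function $g_1(x)=g(x,x)$. The identity $f(x)f(y)=f(x)+f(y)-f(x+y)$ and (9) give $\hat g_1(v)=\gamma(\kappa+iv)$, by termwise continuity when $\kappa=1$.

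In the boundary case, (3) and Hölder's inequality show that $\{\lambda\le1\}$ is convex. So this set has points arbitrarily close to $(\kappa,0)$ with $t<0$ and $s+t<\kappa$. Since $\lambda(s+\varepsilon,t)\le\rho^\varepsilon\lambda(s,t)$, we may also arrange $\lambda(s,t)<1$. As $e^{-y}\ll y^t$,

$$
\sum_{w\in\mathcal W}f(np(w))e^{-nq(w)}\ll n^{s+t}\sum_kD_k(s,t)\ll n^{\kappa-\delta}.
$$

We may therefore replace $f(nq(w))$ by $1$ in $\Pi_n$. The argument for (8) then gives a one-dimensional renewal sum with $g_1(x)=e^{-\kappa x}\sum_cf(e^xp(c))$. Again $\hat g_1(v)=\gamma(\kappa+iv)$.

In both cases $g_1$ and its derivatives decay exponentially, and

$$
\mu\,\mathcal Rg_1(L)=\sum_{v\in\Lambda_1}\hat g_1(v)e^{ivL}+o(1).
$$

This is the classical key renewal theorem. It also follows by deleting the variable $u$ from Section 3: equation (6) becomes $\mathcal Rg(L)=\int_{-\infty}^L\psi\to\hat g(0)/\mu$, and Steps 2 and 3 hold without the factor $\sqrt L$. Theorem 2 transfers the result to $J_n$ and $C_n$.

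Suppose now that $\Lambda_1=(2\pi/\tau)\mathbb Z$. Then $\mathcal Rg_1(L)=\sum_{m\ge0}r_mg_1(L-m\tau)$, where $\sum r_mx^m=1/(1-\mathbb Ex^{U/\tau})$. This function is meromorphic in a disc of radius greater than $1$. Its only pole in the closed unit disc is a simple pole at $1$. Hence $r_m=\tau/\mu+O(e^{-\delta m})$, and

$$
\mathcal Rg_1(L)=\frac\tau\mu\sum_{m\in\mathbb Z}g_1(L-m\tau)+O(e^{-\delta L}).
$$

Poisson summation gives the stated form.

(c) Here $M(\frac12,\frac12)=P$ and $\gamma(z)=(2^z-2)\Gamma(-z)H(z,0)$, so $\gamma(1)=2\log2\cdot H(1,0)$. In (1), the first factor of $H(1,0)$ is the probability of ever visiting $o$, which is $1$. The second is the mean return time $1/p(o)$. A random loop uses the edge $x\to y$ on average $p(x)P_{xy}/p(o)$ times, so $\mu=h/p(o)$. ∎

**Remark.** Theorem 1 applies to any two distinct positive matrices on the same alphabet. Since $\lambda(\frac12,\frac12)<1$, the minimum of $s+t$ on $\{\lambda\le1\}\cap[0,1]^2$ is less than $1$. Since $\lambda(1,0)=\lambda(0,1)=1$, it is attained in $(0,1)^2$, and it is global by convexity. If $U\equiv V$, then $P$ and $Q$ would agree on all closed paths, which would give $\lambda(\frac12,\frac12)=\lambda(1,0)$.

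## 6. Differences from the statements in [4]

Nothing above depends on this section.

**Simplicity is needed.** On four letters, give $P$ and $Q$ the entries $\frac14$ and $\frac18$ respectively on $\{1,2\}^2$, and $\frac18$ and $\frac14$ on $\{3,4\}^2$. Put the remaining mass of $P$ on $1\leftrightarrow3$ and $2\leftrightarrow4$, and that of $Q$ on $1\leftrightarrow4$ and $2\leftrightarrow3$. Then $\lambda=\max(2^{1-2s-3t},2^{1-3s-2t})$. The unique minimizer is $(\frac15,\frac15)$, so $\kappa=\frac25$. However, $C_n\ll\sum_k2^k\min(1,n8^{-k})\ll n^{1/3}$.

**The constant.** The coefficients printed in [4, Theorems 5 and 9] contain a factor $(s_1+1)(s_2+1)$. This factor belongs to the transform of $1-(1+x)e^{-x}$, which counts words occurring at least twice. It is absent for $C_n$.

**Periodicity is governed by the rank of $\Lambda$.** Read along cycles, the arithmetic conditions of [4] say the following. The pair is "logarithmically commensurable" when $\Lambda\ne\{0\}$. One matrix is "logarithmically rationally related" when $\Lambda$ has a nonzero point on the corresponding axis. So cases (i) and (iii) of [4, Theorem 8] have ranks $0$ and $2$. In case (ii), where exactly one matrix has this property, [4] takes the rank to be $1$, but it can be $2$.

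For an example, take memoryless sources on three letters with probabilities

$$
(\tfrac13,\tfrac13,\tfrac13)\qquad\text{and}\qquad\frac{(1,2,2^x)}{3+2^x},\qquad 1\le x\le2.
$$

Put $y=\log_2(1+2^x/3)$. The points of $\Lambda$ are given by

$$
\eta\log2=2\pi k,\qquad(\xi+\eta)\log3=2\pi(j-ky),\qquad j,\ k,\ kx\in\mathbb Z.
$$

At these points $H(a+i\xi,b+i\eta)=H(a,b)$, so no coefficient of $\Phi$ vanishes.

If $x$ is irrational, then $k=0$ and $\Phi$ has period $\log3$. If $x$ is rational, then $y$ is irrational: otherwise $2^x/3=2^y-1$ would be an algebraic integer, although one of its powers has the form $2^r/3^d$ with $d\ge1$. The frequencies are then distinct and dense, so $\Phi$ has no period. The value $x=1$ falls under case (ii).

**The remainder.** Theorem 8 of [4] has remainder $o(1)$, as in (2). Its Theorem 9 states $O(1/\log n)$, which is false in general.

To see this, put $\Delta_n(x)=C_nn^{-\kappa}\sqrt{\log n}$ in the family above. It is continuous in $x$. Suppose the stronger remainder held for every irrational $x$. Then the closed sets

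$$
\{x:\ |\Delta_{3n}(x)-\Delta_n(x)|\le K/\log n\text{ for all }n\ge2\},\qquad K=1,2,\dots,
$$

would cover the irrationals in $[1,2]$. By Baire's theorem one of them would contain an interval, hence a rational $x$. For that $x$, the almost periodic function $\Phi(L+\log3)-\Phi(L)$ would tend to $0$ and so vanish identically. This is a contradiction.

The stronger remainder does hold under a Diophantine condition.

**Proposition 6.** In Theorem 1, suppose that for each $r>0$ we have $|1-F(a+i\xi,b+i\eta)|\ge e^{-o(|\xi|+|\eta|)}$ as $(\xi,\eta)\to\infty$ at distance at least $r$ from $\Lambda$. Then the $o(1)$ in (2) is $O(1/\log n)$. The hypothesis always holds when $\Lambda$ has rank $2$.

*Proof.* The last claim follows from $\Lambda$-periodicity and compactness. For the first, we use the notation of Section 3. Take $\hat g\in C_c^5(\mathcal B)$, so that $\|\psi(y,\cdot)\|_{C^2}\ll\|\hat g\|_{C^5}(1+|y|)^{-3}$.

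By Taylor's formula, $e^{-x\zeta(u)}\psi(y,u)$ equals $e^{-x\alpha u^2/2}\psi(y,0)$, plus an odd function of $u$, plus

$$
O\bigl(\|\psi(y,\cdot)\|_{C^2}\,(u^2+xu^4+x^2u^6)\,e^{-x\alpha u^2/4}\bigr).
$$

Its integral in $u$ is therefore $\sqrt{2\pi/(\alpha x)}\,\psi(y,0)+O(x^{-3/2}\|\psi(y,\cdot)\|_{C^2})$ for $x\ge1$. Use this in (6) for $|y|\le L/2$, and the trivial bound for $|y|>L/2$. This gives (4) with error $O(\|\hat g\|_{C^5}/L)$.

For the test function of Section 4, Stirling's formula and Cauchy's estimates show that $\hat g$ and its derivatives decay exponentially. Take a smooth cutoff $\chi$ with small support that equals $1$ near $0$, and write

$$
\hat g=\sum_{\theta_0\in\Lambda_Z}\chi(\cdot-\theta_0)\,\hat g+\hat g_*.
$$

By (7), we may apply $\mathcal R$ term by term. The errors from the sum total $O(1/L)$. By the hypothesis, $\hat g_*/(1-\varphi)$ and its first two derivatives are integrable. So the first case of Step 2, applied to $\chi(\cdot/T)\hat g_*$, gives $O(L^{-2})$ uniformly in $T\ge1$. Letting $T\to\infty$ and using (7) gives $\mathcal Rg_*(L)\ll L^{-2}$. ∎

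## References

1. P. Jacquet, Common words between two random strings, *Proc. IEEE International Symposium on Information Theory*, 2007.
2. P. Jacquet and W. Szpankowski, Joint string complexity for Markov sources, *AofA'12, DMTCS Proc.* AQ (2012), 303–322.
3. P. Jacquet and W. Szpankowski, *Analytic Pattern Matching: From DNA to Twitter*, Cambridge University Press, 2015.
4. P. Jacquet, D. Milioris and W. Szpankowski, Joint string complexity for Markov sources: small data matters, arXiv:1805.09025 (2018); *Theoret. Comput. Sci.* 844 (2020).
5. S. Janson, Renewal theory in analysis of tries and strings, arXiv:0912.2174 (2009).
6. M. Hirata, B. Saussol and S. Vaienti, Statistics of return times: a general framework and new applications, *Comm. Math. Phys.* 206 (1999), 33–55.
7. P. Ney and F. Spitzer, The Martin boundary for random walk, *Trans. Amer. Math. Soc.* 121 (1966), 116–132.
8. R. A. Doney, An analogue of the renewal theorem in higher dimensions, *Proc. London Math. Soc.* 16 (1966), 669–684.
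9. A. J. Stam, Renewal theory in $r$ dimensions (I), *Compositio Math.* 21 (1969), 383–399.
10. D. Guibourg and L. Hervé, Multidimensional renewal theory in the non-centered case. Application to strongly ergodic Markov chains, arXiv:1110.3603 (2011).
11. L. Breiman, *Probability*, Addison-Wesley, 1968.
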